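\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\subset}{\subseteq}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\F{\mathbb{F}}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\Inf}{\mathbf{I}}

\title[Containers for subgroups]{A container theorem for subgroups, with optimal log-rank bounds for coset matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set of $N$ vectors over $\F_2$ may contain $N^{c\log N}$ maximal subspaces. We show that, whatever the set, there are $N^{O(1/\epsilon)}$ subspaces of size at most $N^{1+\epsilon}$ such that every subspace inside the set lies in one of them. The same holds for cosets in any abelian group of bounded exponent. The proof conditions a random subgroup on a bounded sample of its elements and applies the polynomial Freiman--Ruzsa theorem to what remains.

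As an application we determine, up to a constant factor, the deterministic communication complexity of every Boolean matrix whose rows are indicator functions of cosets in such a group, and of every one whose rows are quadratic polynomials over $\F_2$: it is the logarithm of the rank. We also give applications to functions with many outputs and to Kolmogorov complexity. The log-rank conjecture for general matrices is not resolved here.
\end{abstract}

\maketitle

\tableofcontents

\parindent 0mm
\parskip 4mm

\section{Introduction and statements of results}

Linear spaces all of whose elements are `simple' turn up in many places: spaces of matrices of low rank, codes with no word of large weight, spaces of functions with small circuits. One would like to know that such a space is simple for a single reason, which accounts for all its elements at once. In algebraic geometry the tangent space provides such a reason. If a linear space $W$ lies in a variety $Z$ and passes through a smooth point $z$, then $W$ is contained in the tangent space to $Z$ at $z$. This space has the same dimension as $Z$, and it is specified by one point of $Z$, even though specifying $W$ may take $\dim W$ points. For matrices of bounded rank this is the observation behind the work of Flanders \cite{flanders}. The purpose of this paper is to prove that an \emph{arbitrary} finite set $Z$ has a family of subspaces with comparable properties, and to draw some consequences.

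\subsection{Notation}
Groups are abelian and written additively. We say that $G$ is \emph{$m$-torsion}, where $m \geq 2$, if $mx = 0$ for all $x \in G$. Logarithms are natural unless a base is shown, and $\log^+ x := \max(\log x, 0)$. Random variables take finitely many values; we write $\Ent(X)$ for Shannon entropy, $\Ent(X \mid Y)$ for conditional entropy and $\Inf(X:Y)$ for mutual information. By \emph{samples} from a random subgroup $W$ of a finite group we mean random variables that, conditionally on $W$, are independent and uniform on $W$. Throughout, $C = C(m) \geq 1$ denotes the constant in the polynomial Freiman--Ruzsa theorem, stated below as Theorem \ref{pfr}; it satisfies $C = O(m^3)$.

\subsection{The container results}
Here is the main theorem. The word `container' is borrowed from the theory of independent sets in hypergraphs \cite{BMS, saxton-thomason}, although we use no results from there.

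\begin{theorem}[Containers for cosets]\label{containers}
Let $G$ be an $m$-torsion abelian group, let $N \geq 2$ and $\epsilon \in (0,1]$ be parameters, and let $Z \subset G$ have at most $N$ elements. Then there is a family $\mathcal{T}$ of cosets of subgroups of $G$ with
\[ |\mathcal{T}| \leq N^{300C/\epsilon} \quad\text{and}\quad |T| \leq N^{1+\epsilon} \text{ for each $T \in \mathcal{T}$}, \]
such that every coset contained in $Z$ is contained in a member of $\mathcal{T}$.
\end{theorem}

A coset that contains $0$ is a subgroup, so the subgroups inside $Z$ receive subgroups as containers.

A subgroup inside $Z$ is generated by at most $\log_2 N$ elements of $Z$, so there are at most $N^{\log_2 N}$ of them. We know of no earlier bound for general sets that improves on the order of this exponent. It cannot be improved if the containers are required to lie in $Z$. For instance, the quadric
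\[ Z = \{ (x,y) \in \F_2^n \times \F_2^n : x \cdot y = 0 \} \]
has fewer than $4^n$ points, and the graphs of the $2^{n(n-1)/2}$ alternating matrices are all maximal subspaces of it. On the other hand, some power of $N$ is needed in the theorem: if $Z$ consists of $0$ and $N-1$ independent vectors over $\F_2$, then a subspace of size at most $N^2$ holds at most $2\log_2 N$ of the $N-1$ lines in $Z$.

We deduce Theorem \ref{containers} from a statement about entropy. The entropy of a random subgroup can be as large as a constant times the square of the entropy of one sample from it. After a suitable enlargement of the subgroup, however, it is linear.

\begin{proposition}[Containers, entropy version]\label{entropy-containers}
Let $W$ be a random subgroup of a finite $m$-torsion abelian group $G$, and let $\epsilon \in (0,1]$ be a parameter. Suppose that a sample from $W$ has entropy $h$ and takes at most $N$ values. Then there is a random subgroup $T$ of $G$, coupled with $W$, such that $W \subset T$ almost surely and
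\begin{enumerate}
\item $\Ent(T) \leq 30Ch/\epsilon$,
\item $\E \log |T| \leq (1+\epsilon) h$,
\item $\E \log^+ (|T|/N) \leq \epsilon h$.
\end{enumerate}
\end{proposition}

The one deep ingredient in the proof is the theorem of Gowers, Green, Manners and Tao \cite{GGMT1, GGMT2}. Several other ideas are also borrowed. Sorting objects into few classes according to a short random sample is a device of Croot and Sisask \cite{croot-sisask}. Choosing the length of the sample so that two further samples become almost independent is known as pinning or correlation rounding \cite{montanari, raghavendra-tan}. We pass from almost independent variables to independent ones by Tao's entropy version of the Balog--Szemer\'edi--Gowers argument \cite{tao}, and repeated passage to quotients under an entropy bound appears in the work of Green, Manners and Tao \cite{GMT}. What makes these tools combine here is that the sum of two samples from a subgroup is again a sample. As a result, one can cut the entropy of a sample by a constant factor at a cost proportional to that same entropy, and the costs of successive rounds form a geometric series.

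\subsection{Applications}\label{applications}
We apply Theorem \ref{containers} to
\begin{enumerate}
\item families of cosets whose indicator functions span a space of small dimension,
\item the relation between rank and communication complexity,
\item communication problems with many output bits, and
\item linear spaces all of whose vectors have short descriptions.
\end{enumerate}

\subsubsection*{Families of cosets of small rank}
Let $L \subset T$ be subgroups. The indicator functions of all the subgroups between $L$ and $T$ span a space of dimension at most $[T:L]$, although there may be far more than $[T:L]$ of them. Up to polynomial losses, every family of small rank is made of pieces of this kind.

\begin{theorem}\label{intervals}
Let $G$ be a finite $m$-torsion abelian group, and let $\mathcal{F}$ be a family of cosets of subgroups of $G$ whose indicator functions span a real vector space of dimension at most $r$, where $r \geq 2$ is an integer. Then there is a list of at most $r^{1801C}$ pairs $(L, a+T)$, in which $L \subset T$ are subgroups with $[T:L] \leq r^{12}$, with the following property. For each $F \in \mathcal{F}$ there is a pair on the list such that $F$ is a union of cosets of $L$ and $F \subset a+T$.
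\end{theorem}

\subsubsection*{Rank and communication}
For a matrix $M$ with entries in $\{0,1\}$, let $D(M)$ be the least number of bits that Alice, who knows a row index, and Bob, who knows a column index, must exchange in the worst case in order to determine the corresponding entry by a deterministic protocol. If $M$ has real rank $r$ then $D(M) \geq \log_2 r$, by a result of Mehlhorn and Schmidt \cite{mehlhorn-schmidt}. The log-rank conjecture of Lov\'asz and Saks \cite{lovasz-saks} asserts that $D(M) \leq (\log r)^{O(1)}$. General upper bounds of about $\sqrt{r}$ are due to Lovett \cite{lovett} and to Sudakov and Tomon \cite{sudakov-tomon}. The strongest conceivable form, $D(M) = O(\log r)$, is false in general \cite{nisan-wigderson, raz-spieker}; indeed G\"o\"os, Pitassi and Watson \cite{GPW} showed that the exponent must be at least $2$. We prove that the strongest form does hold for two classes of matrices. In each of them every row is algebraically structured, but nothing is assumed about how the rows are related to one another.

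\begin{theorem}\label{log-rank}
Let $M$ be a matrix with entries in $\{0,1\}$ and real rank $r \geq 2$.
\begin{enumerate}
\item If the columns of $M$ are indexed by the elements of a finite $m$-torsion abelian group and each row is the indicator function of a coset, then $D(M) = O(m^3 \log r)$.
\item If the columns of $M$ are indexed by the elements of $\F_2^n$ and each row is a polynomial of degree at most $2$ over $\F_2$, then $D(M) = O(\log r)$.
\end{enumerate}
The implied constants are absolute.
\end{theorem}

The nearest earlier result that we know is that of Tsang, Wong, Xie and Zhang \cite{TWXZ}, who proved the log-rank conjecture for matrices of the special form $f(x+y)$ with $f$ of bounded degree over $\F_2$.

Theorem \ref{log-rank} falls short of the log-rank conjecture, and gives no new bound for general matrices. For the two classes above a bound $O(\log^2 r)$ can be had by counting rows, and our contribution is to replace it by the optimal one. Counting cannot achieve this. Take as columns the tuples $(y_1, \ldots, y_{2^n})$ of vectors in $\F_2^n$, and as rows the subspaces $\{ y : y_i \in V \}$, where $1 \leq i \leq 2^n$ and $V$ is a subspace of $\F_2^n$. The rank is at most $4^n$, but naming a row or a column takes $\Omega(n^2)$ bits.

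\subsubsection*{Functions with many outputs}
Suppose that Alice knows $x$, Bob knows $y$, and any one parity of the bits of $f(x,y)$ can be computed by Bob from an $h$-bit message sent by Alice. Running through a basis of the parities computes all of $f(x,y)$ with $O(h^2)$ bits. It turns out that all the parities together cost no more than a constant times the cost of one.

\begin{corollary}\label{parities}
Let $X$ and $Y$ be finite sets, let $f : X \times Y \to \F_2^k$, and let $h \geq 1$ and $\epsilon \in (0,1]$ be parameters. Suppose there are at most $2^h$ distinct functions of the form $y \mapsto \lambda \cdot f(x,y)$ with $x \in X$ and $\lambda \in \F_2^k$. Then there is a deterministic protocol in which Alice sends $O(h/\epsilon)$ bits, Bob replies with at most $(1+\epsilon)h$ bits, and Alice learns $f(x,y)$.
\end{corollary}

\subsubsection*{Spaces of simple vectors}
The last application returns to the question with which we began, with simplicity measured by the conditional Kolmogorov complexity $\mathrm{K}(\,\cdot \mid n)$. A subspace is encoded by its basis in reduced echelon form.

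\begin{corollary}\label{kolmogorov}
Let $h \geq 1$ be an integer, and let $W$ be a subspace of $\F_2^n$ such that $\mathrm{K}(z \mid n) \leq h$ for every $z \in W$. Then $W$ is contained in a subspace $T$ with $\dim T \leq 2h+2$ and $\mathrm{K}(T \mid n) = O(h)$.
\end{corollary}

The facts about entropy that we need are collected in \S\ref{prelims}. Proposition \ref{entropy-containers} and Theorem \ref{containers} are proved in \S\ref{main-proofs}, and Theorem \ref{intervals} in \S\ref{small-rank}. The two results on communication are proved in \S\ref{communication} and Corollary \ref{kolmogorov} in \S\ref{descriptions}. Some questions left open are listed in \S\ref{remarks}.

\section{Preliminaries on entropy and Ruzsa distance}\label{prelims}

We use the chain rule for entropy, and the fact that conditioning does not increase entropy, without comment. We also need submodularity in the following form: if $V$ is a function of $U_1$ and is also a function of $U_2$, then
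\begin{equation}\label{submodularity}
\Ent(U_1, U_2) + \Ent(V) \leq \Ent(U_1) + \Ent(U_2).
\end{equation}

The \emph{Ruzsa distance} between two random elements $X$ and $Y$ of a group is
\[ d[X;Y] := \Ent(X'-Y') - \tfrac12 \Ent(X) - \tfrac12 \Ent(Y), \]
where $X'$ and $Y'$ are independent copies of $X$ and $Y$. It is non-negative and depends only on the two distributions. We write $U_H$ for a uniformly distributed element of a subgroup $H$. The next result is the entropy form of the polynomial Freiman--Ruzsa theorem \cite[Theorem 1.3]{GGMT2}; the case $m=2$ is in \cite{GGMT1}.

\begin{theorem}[Gowers--Green--Manners--Tao]\label{pfr}
For each $m \geq 2$ there is a constant $C \geq 1$, with $C = O(m^3)$, for which the following holds. If $X$ and $Y$ are random elements of a finite $m$-torsion abelian group $G$, then there is a subgroup $H$ of $G$ such that $d[X;U_H] \leq C\, d[X;Y]$.
\end{theorem}

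A subgroup that is close to $X$ in this sense is not too large, and it absorbs most of the entropy of $X$. This is standard.

\begin{lemma}\label{quotient}
Let $X$ be a random element of a finite abelian group $G$, let $H$ be a subgroup and let $\pi : G \to G/H$ be the quotient map. Then
\[ \log|H| \leq \Ent(X) + 2d[X;U_H] \quad\text{and}\quad \Ent(\pi(X)) \leq 2d[X;U_H]. \]
\end{lemma}
\begin{proof}
If $U_H$ is independent of $X$ then $\Ent(X - U_H) = \Ent(\pi(X)) + \log|H|$, and so
\[ 2d[X;U_H] = 2\Ent(\pi(X)) + \log|H| - \Ent(X). \]
The first inequality follows since $\Ent(\pi(X)) \geq 0$, and the second since $\Ent(X) \leq \Ent(\pi(X)) + \log|H|$.
\end{proof}

Finally, we need a special case of the entropic Balog--Szemer\'edi--Gowers lemma; see \cite{tao} and \cite[Appendix A]{GGMT1}. The proof takes only a few lines in this case, so we give it.

\begin{lemma}\label{bsg}
Let $A$ and $B$ be two samples from a random subgroup of a finite abelian group, and let $A_z$ denote $A$ conditioned on the event $A+B = z$. Then
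\[ \sum_z \P(A+B=z)\, d[A_z;A_z] \leq 3\,\Inf(A:B). \]
\end{lemma}
\begin{proof}
Put $R := A+B$, $h := \Ent(A)$ and $\delta := \Inf(A:B)$. Each of $(A,B)$, $(A,R)$ and $(B,R)$ is a pair of samples from the random subgroup, so these pairs have the same distribution. In particular $\Ent(R) = h$, the variables $A$ and $B$ have the same conditional distribution given $R=z$, and $\Ent(A \mid R) = h - \delta$.

Let $(A_1,B_1)$ and $(A_2,B_2)$ be copies of $(A,B)$ that have the same sum $R$ and are conditionally independent given $R$. Then
\[ \Ent(A_1,B_1,A_2,B_2) = 2\Ent(A,B) - \Ent(R) = 3h - 2\delta. \]
The variable $A_1 - B_2$ equals $A_2 - B_1$, so it is a function of each of the pairs $(A_1,B_2)$ and $(A_2,B_1)$. Each of these pairs has entropy at most $2h$, and therefore \eqref{submodularity} gives
\[ \Ent(A_1 - B_2) \leq 4h - (3h - 2\delta) = h + 2\delta. \]
The sum in the statement equals $\Ent(A_1 - B_2 \mid R) - \Ent(A \mid R)$, which is at most $(h+2\delta) - (h-\delta) = 3\delta$.
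\end{proof}

\section{Proofs of the container results}\label{main-proofs}

The argument runs as follows. Suppose that a sample from $W$ has entropy $h$. We reveal a bounded number of samples, which costs $O(h)$ in entropy. After this a fresh sample is at small Ruzsa distance from itself, in comparison with $h$, and so it is close to a subgroup $H$ that depends only on what was revealed. This subgroup need not contain $W$. However, the image of $W$ in $G/H$ is again a random subgroup, and a sample from it has entropy at most $h/3$ on average. We may therefore repeat the procedure in the quotient at a third of the price.

We begin with a single round.

\begin{lemma}\label{one-round}
Let $W$ be a random subgroup of a finite $m$-torsion abelian group $G$, and suppose that a sample from $W$ has entropy $h$. Let $k \geq 1$ be an integer and put $\theta := 6C/k$. Then there are a tuple $S$ of at most $k$ samples from $W$, and a subgroup $H_s$ of $G$ for each value $s$ of $S$, such that the following holds. If $A$ is one further sample and $A_s$ denotes $A$ conditioned on $S=s$, then
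\[ \sum_s \P(S=s)\, 2d[A_s; U_{H_s}] \leq \theta h. \]
\end{lemma}
\begin{proof}
Let $X_1, \ldots, X_{k+1}$ be samples from $W$ and set
\[ h_j := \Ent(X_{j+1} \mid X_1, \ldots, X_j) \qquad (0 \leq j \leq k). \]
Since $h_0 = h$ and $h_k \geq 0$, there is some $j < k$ with $h_j - h_{j+1} \leq h/k$. Write $S_0 := (X_1, \ldots, X_j)$, $A := X_{j+1}$ and $B := X_{j+2}$. The samples are exchangeable, so
\[ \Inf(A:B \mid S_0) = \Ent(B \mid S_0) - \Ent(B \mid S_0, A) = h_j - h_{j+1} \leq h/k. \]
Let $S := (S_0, A+B)$. For any subgroup $V$ the map $(a,b) \mapsto (a+b,a)$ permutes $V \times V$. Hence $S$ is a tuple of $j+1 \leq k$ samples from $W$, and $A$ is one further sample.

Conditionally on any value $s_0$ of $S_0$, the variables $A$ and $B$ are two samples from the random subgroup obtained by conditioning $W$ on $S_0 = s_0$. Applying Lemma \ref{bsg} for each $s_0$ and averaging, we find that
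\[ \sum_s \P(S=s)\, d[A_s;A_s] \leq 3\,\Inf(A:B \mid S_0) \leq 3h/k. \]
For each $s$, Theorem \ref{pfr} provides a subgroup $H_s$ with $d[A_s;U_{H_s}] \leq C\,d[A_s;A_s]$. These subgroups have the required property.
\end{proof}

\begin{proof}[Proof of Proposition \ref{entropy-containers}]
Set
\[ k := \lceil 18C/\epsilon \rceil, \qquad \theta := \frac{6C}{k}, \qquad \eta := \frac{2\theta}{1-\theta}. \]
Then $\theta \leq \epsilon/3 \leq 1/3$ and $k \leq 19C/\epsilon$, whence
\begin{equation}\label{parameters}
\eta \leq \epsilon \quad\text{and}\quad \frac{k}{1-\theta} \leq \frac{30C}{\epsilon}.
\end{equation}
We claim that for every integer $n \geq 0$, and all $G$, $W$, $h$ and $N$ as in the proposition, there is a random subgroup $T$ coupled with $W$ such that
\begin{align}
\Ent(T) &\leq kh/(1-\theta), \label{claim-entropy} \\
\E \log|T| &\leq (1+\eta)h, \label{claim-size} \\
\E \log^+(|T|/N) &\leq \eta h, \label{claim-excess} \\
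\E \log [W+T : T] &\leq \theta^n h. \label{claim-error}
\end{align}
The proof is by induction on $n$. For $n = 0$ take $T = \{0\}$. The first three bounds are then trivial, and the fourth holds because $\E \log|W| = \Ent(X \mid W) \leq h$ for a sample $X$.

Suppose the claim holds for $n$. Let $S$, $A$ and $H_s$ be given by Lemma \ref{one-round}, write $e_s := 2d[A_s;U_{H_s}]$, and let $\pi_s : G \to G/H_s$ be the quotient map. We use $\E_s$ for an average over the distribution of $S$. Thus
\begin{equation}\label{round-cost}
\Ent(S) \leq kh \quad\text{and}\quad \E_s\, e_s \leq \theta h.
\end{equation}
Let $W_s$ denote $W$ conditioned on $S=s$. Given both $W$ and $S$, the variable $A$ is uniform on $W$. Hence $A_s$ is a sample from $W_s$, and $\pi_s(A_s)$ is a sample from the random subgroup $\pi_s(W_s)$ of the $m$-torsion group $G/H_s$. Writing $h_s := \Ent(\pi_s(A_s))$, we have from Lemma \ref{quotient} and \eqref{round-cost} that
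\begin{equation}\label{round-gain}
\E_s\, h_s \leq \theta h \quad\text{and}\quad \log|H_s| \leq \Ent(A_s) + e_s.
\end{equation}

For each $s$ apply the inductive hypothesis to $\pi_s(W_s)$, obtaining a random subgroup $T_s$ of $G/H_s$ coupled with it. We now define $T$. Given $W$ and $S=s$, draw $T_s$ from its conditional distribution given $\pi_s(W)$, and put $T := \pi_s^{-1}(T_s)$. We check the four bounds in turn.

First, by \eqref{round-cost} and \eqref{round-gain},
\[ \Ent(T) \leq \Ent(S) + \E_s\, \Ent(T_s) \leq kh + \frac{k}{1-\theta}\,\theta h = \frac{kh}{1-\theta}. \]
Next, on the event $S=s$ we have $|T| = |H_s||T_s|$, and so
\begin{equation}\label{size-pointwise}
\log|T| \leq \Ent(A_s) + \big( e_s + \log|T_s| \big).
\end{equation}
The term in brackets is non-negative, and its expectation is at most
\[ \theta h + (1+\eta)\theta h = \eta h. \]
Since $\E_s\, \Ent(A_s) = \Ent(A \mid S) \leq h$, inequality \eqref{size-pointwise} gives \eqref{claim-size}. Since $\Ent(A_s) \leq \log N$ for every $s$, it also gives \eqref{claim-excess}. Finally, $T$ contains $H_s$ when $S=s$, so that $[W+T:T] = [\pi_s(W) + T_s : T_s]$. Therefore
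\[ \E \log[W+T:T] \leq \theta^n\, \E_s\, h_s \leq \theta^{n+1} h. \]
This completes the induction.

The group $G$ has finitely many subgroups. The possible joint distributions of $(W,T)$, with the distribution of $W$ prescribed, thus form a compact set, on which the left-hand sides of \eqref{claim-entropy}--\eqref{claim-error} are continuous. Passing to a limit along a subsequence of $n$, we obtain a coupling that satisfies \eqref{claim-entropy}--\eqref{claim-excess} and has $\E \log[W+T:T] = 0$. The last equation says that $W \subset T$ almost surely, and the stated bounds follow from \eqref{parameters}.
\end{proof}

The passage from entropy to sets is a greedy covering argument.

\begin{proof}[Proof of Theorem \ref{containers}]
Replacing $G$ by the subgroup generated by $Z$, we may assume that $G$ is finite. We deal first with the family $\mathcal{W}$ of all subgroups contained in $Z$, which we may suppose to be non-empty. Put $\rho := N^{-270C/\epsilon}$.

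We claim that for every non-empty $\mathcal{W}' \subset \mathcal{W}$ there is a subgroup of size at most $N^{1+\epsilon}$ that contains at least $\rho|\mathcal{W}'|$ members of $\mathcal{W}'$. Let $W$ be uniformly distributed on $\mathcal{W}'$. A sample from $W$ takes its values in $Z$, and so has entropy at most $\log N$. Let $T$ be given by Proposition \ref{entropy-containers} with $\epsilon/3$ in place of $\epsilon$, and write $p(V) := \P(T=V)$. Then
\[ \E \log \frac{1}{p(T)} = \Ent(T) \leq \frac{90C}{\epsilon} \log N \quad\text{and}\quad \E \log^+ \frac{|T|}{N} \leq \frac{\epsilon}{3} \log N. \]
By Markov's inequality, each of the events $p(T) < \rho$ and $|T| > N^{1+\epsilon}$ has probability at most $1/3$. Hence there is a subgroup $V$ with $p(V) \geq \rho$ and $|V| \leq N^{1+\epsilon}$. As $W \subset T$ almost surely, we have $\P(W \subset V) \geq p(V) \geq \rho$, which proves the claim.

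Apply the claim repeatedly, each time to the members of $\mathcal{W}$ that are not contained in any subgroup chosen so far. After $t$ steps at most $e^{-\rho t}|\mathcal{W}|$ members remain. Every member of $\mathcal{W}$ is generated by at most $\log_2 N$ elements of $Z$, and $0 \in Z$, so
\[ \log|\mathcal{W}| \leq (\log N)(\log_2 N) \leq N. \]
The process therefore stops after at most $N/\rho + 1 \leq N^2/\rho$ steps.

A coset contained in $Z$ has the form $z + V$, where $z \in Z$ and $V$ is a subgroup contained in $Z - z$. We apply the above to each of the sets $Z-z$ and translate the resulting subgroups by $z$. This produces at most $N^3/\rho \leq N^{300C/\epsilon}$ cosets in all.
\end{proof}

\section{Families of cosets of small rank}\label{small-rank}

Two observations from linear algebra turn a bound on rank into a bound on the size of a set. We use them here and again in \S\ref{communication}.

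\begin{lemma}\label{linear-algebra}
Let $\mathcal{U}$ be a family of real- or complex-valued functions on a finite set that spans a space of dimension at most $r$, where $r \geq 1$ is an integer.
\begin{enumerate}
\item If the members of $\mathcal{U}$ are unit vectors for some inner product, then there are $u_1, \ldots, u_t \in \mathcal{U}$ with $t \leq r$ such that each $u \in \mathcal{U}$ satisfies $|\langle u, u_i \rangle| \geq 1/r$ for some $i$.
\item There are at most $r$ members of $\mathcal{U}$ the union of whose supports contains the support of every member.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take a maximal subfamily in which all pairwise inner products have modulus less than $1/r$. Any $r+1$ of its members would have a strictly diagonally dominant Gram matrix, and would thus be linearly independent. So it has at most $r$ members, and maximality gives the conclusion. For (2), take members of $\mathcal{U}$ that form a basis of its span.
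\end{proof}

We write $\widehat{G}$ for the dual of a finite abelian group $G$; it is $m$-torsion when $G$ is. The annihilator of a subgroup $V$ is denoted by $V^\perp$. The Fourier transform of the indicator function of any coset of $V$ has support exactly $V^\perp$. This allows us to apply Theorem \ref{containers} twice, in $G$ to find $T$ and in $\widehat{G}$ to find $L$.

\begin{proof}[Proof of Theorem \ref{intervals}]
For $F \in \mathcal{F}$ let $V_F$ be the subgroup of which $F$ is a coset. Apply Lemma \ref{linear-algebra}(1) to the unit vectors $1_F/|F|^{1/2}$ in $\ell^2(G)$. This divides $\mathcal{F}$ into at most $r$ classes, for each of which there is a coset $F_0$ such that
\[ |F \cap F_0|^2 \geq |F||F_0|/r^2 \]
for all $F$ in the class. Fix a class $\mathcal{F}_0$ and write $V_0 := V_{F_0}$. For $F \in \mathcal{F}_0$ the set $F \cap F_0$ is non-empty, so it is a coset of $V_F \cap V_0$, and the last inequality becomes
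\begin{equation}\label{commensurate}
[V_F : V_F \cap V_0]\,[V_0 : V_F \cap V_0] \leq r^2.
\end{equation}

The image of $F \in \mathcal{F}_0$ in $G/V_0$ is a coset of size $[V_F : V_F \cap V_0] \leq r^2$. By Lemma \ref{linear-algebra}(2), applied to the functions $1_F$ with $F \in \mathcal{F}_0$, the union of all these images has size at most $r^3$. Apply Theorem \ref{containers} to this union with $N = r^3$ and $\epsilon = 1$, and take preimages in $G$. We obtain at most $r^{900C}$ cosets $a+T$, with
\[ V_0 \subset T \quad\text{and}\quad [T:V_0] \leq r^6, \]
such that each $F \in \mathcal{F}_0$ lies in one of them.

Similarly, the image of $V_F^\perp$ in $\widehat{G}/V_0^\perp$ is a subgroup of size
\[ [V_F^\perp : V_F^\perp \cap V_0^\perp] = [V_F + V_0 : V_F] = [V_0 : V_F \cap V_0], \]
which is at most $r^2$ by \eqref{commensurate}. The Fourier transforms of the functions $1_F$ with $F \in \mathcal{F}_0$ span a complex space of dimension at most $r$. So by Lemma \ref{linear-algebra}(2) the union of these images also has size at most $r^3$. Theorem \ref{containers} now gives at most $r^{900C}$ subgroups $\Lambda$ of $\widehat{G}$, with $V_0^\perp \subset \Lambda$ and $[\Lambda : V_0^\perp] \leq r^6$, such that each $V_F^\perp$ lies in one of them. Their annihilators $L := \Lambda^\perp$ satisfy
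\[ L \subset V_0 \quad\text{and}\quad [V_0:L] \leq r^6, \]
and each $V_F$ with $F \in \mathcal{F}_0$ contains one of them.

We put on the list all pairs $(L, a+T)$ that arise from a common class. Each pair has $[T:L] \leq r^{12}$, and there are at most $r \cdot r^{1800C} \leq r^{1801C}$ of them.
\end{proof}

\section{Communication complexity}\label{communication}

All three protocols in this section have the same shape. The players agree on a family of containers in advance. Alice names a container for her input, and Bob answers with the small amount of information about his input that is relevant to that container.

\begin{proof}[Proof of Theorem \ref{log-rank}(1)]
Apply Theorem \ref{intervals} to the cosets that form the rows of $M$. Alice, who holds a coset $F$, names a pair $(L, a+T)$ on the list that is suitable for $F$; this takes $O(C \log r)$ bits. Bob, who holds $y \in G$, either reports that $y \notin a+T$ or names the coset of $L$ in $a+T$ that contains $y$. He has at most $r^{12}+1$ possible replies. Since $F$ is a union of cosets of $L$ inside $a+T$, Alice now knows whether $y \in F$, and she announces the answer with one more bit.
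\end{proof}

For the second part we recall the Fourier transform of a quadratic phase. Let $Q : \F_2^n \to \F_2$ have degree at most $2$, put $u := (-1)^Q$, and write $\widehat{u}(\xi) := \E_y\, u(y)(-1)^{\xi \cdot y}$. Let $R$ be the radical of the bilinear form $Q(y+v) + Q(y) + Q(v) + Q(0)$. Expanding the square and averaging over $y$ gives
\[ \widehat{u}(\xi)^2 = 2^{-n} \sum_{v \in R} (-1)^{Q(v) + Q(0) + \xi \cdot v}. \]
The function $Q + Q(0)$ is linear on $R$, so $\widehat{u}^{\,2}$ equals $1/|R^\perp|$ on one coset of $R^\perp$ and vanishes elsewhere. In particular,
\begin{equation}\label{quadratic}
\text{if $\widehat{u}(0) \neq 0$ then the support of $\widehat{u}$ is a subspace of size $\widehat{u}(0)^{-2}$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{log-rank}(2)]
Let $P_x$ be the polynomial that forms row $x$. The functions $(-1)^{P_x} = 1 - 2M(x,\cdot)$ span a space of dimension at most $s := r+1$, and they are unit vectors for the inner product $\langle u,v \rangle = \E_y\, u(y)v(y)$. By Lemma \ref{linear-algebra}(1) the rows fall into at most $s$ classes, for each of which there is a polynomial $P$ of degree at most $2$ such that
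\[ u_x := (-1)^{P_x + P} \quad\text{satisfies}\quad |\widehat{u_x}(0)| \geq 1/s \]
for every $x$ in the class. By \eqref{quadratic}, the support $W_x$ of $\widehat{u_x}$ is a subspace of size at most $s^2$.

Within one class the functions $\widehat{u_x}$ span a space of dimension at most $s$, since multiplication by $(-1)^P$ and the Fourier transform are both linear. By Lemma \ref{linear-algebra}(2), the union of the corresponding subspaces $W_x$ has size at most $s^3$. Theorem \ref{containers} with $\epsilon = 1$ therefore gives, for each class, at most $s^{900C}$ subspaces $T$ of size at most $s^6$ such that every $W_x$ in the class lies in one of them.

Alice names the class of $x$ and a subspace $T$ from its family that contains $W_x$. Bob sends $P(y)$, together with $\xi \cdot y$ for each $\xi$ in a fixed basis of $T$. Alice can then compute
\[ (-1)^{P_x(y)} = (-1)^{P(y)} \sum_{\xi \in T} \widehat{u_x}(\xi)(-1)^{\xi \cdot y} \]
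and announce it. As $C = C(2)$ is an absolute constant, $O(\log r)$ bits have been sent.
\end{proof}

\begin{proof}[Proof of Corollary \ref{parities}]
Let $Z \subset \F_2^Y$ be the set of all functions $y \mapsto \lambda \cdot f(x,y)$, so that $|Z| \leq 2^h$. For fixed $x$ these functions form a subspace $W_x \subset Z$, which contains each of the $k$ coordinates of $f(x,\cdot)$. By Theorem \ref{containers}, Alice can use $O(h/\epsilon)$ bits to name a subspace $T$ of $\F_2^Y$ that contains $W_x$ and has dimension at most $(1+\epsilon)h$. Bob sends the values at $y$ of the functions in a fixed basis of $T$. These determine the value at $y$ of every function in $T$, and so Alice can recover every coordinate of $f(x,y)$.
\end{proof}

\section{Spaces of simple vectors}\label{descriptions}

\begin{proof}[Proof of Corollary \ref{kolmogorov}]
Let $Z := \{ z \in \F_2^n : \mathrm{K}(z \mid n) \leq h \}$. There are fewer than $N := 2^{h+1}$ programs of length at most $h$, so $|Z| < N$. Given $n$, $h$ and the number $|Z|$, one can compute $Z$ by running all these programs in parallel until $|Z|$ distinct vectors have been output.

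By Theorem \ref{containers} with $\epsilon = 1$, there is a family of at most $N^{300C}$ subspaces, each of size at most $N^2$, such that every subspace contained in $Z$ lies in one of them. Once $Z$ is known, an exhaustive search finds the first such family of minimum size in some fixed order. Let $T$ be a member of this family that contains $W$. Then $\dim T \leq 2h+2$. Moreover $T$ can be computed from $n$, $h$, $|Z|$ and its position in the family, and the last three of these can be encoded in $O(h)$ bits.
\end{proof}

\section{Further remarks}\label{remarks}

\subsection{The size of the containers}
The example $Z = G$ shows that containers of size $N$ may be needed. Our bound on their number deteriorates as $\epsilon \to 0$, because the first round has to reveal about $C/\epsilon$ samples. We do not know whether $N^{O(1)}$ containers of size $O(N)$ always suffice.

\subsection{Unbounded torsion}
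The torsion hypothesis enters only through Theorem \ref{pfr}, which is false with a constant independent of $m$: an interval in a large group of prime order has small doubling but is far from both subgroups. Samples from a random subgroup are more special than general random variables, however, since their distributions are invariant under multiplication by any integer coprime to $m$. In view of this, and of the tangent spaces discussed in the introduction, it seems reasonable to ask whether Theorem \ref{containers} holds in all abelian groups with an absolute constant.

\subsection{Rows of higher degree}
The proof of Theorem \ref{log-rank}(2) rests on \eqref{quadratic}, which attaches a canonical small subspace to each biased quadratic. A biased polynomial of higher degree can also be expressed in terms of few polynomials of lower degree, but not canonically. We have not been able to decide whether $D(M) = O_d(\log r)$ whenever the rows of $M$ are polynomials of degree at most $d$ over $\F_2$.

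\end{document}
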